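\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\Volbir}{\mathrm{Vol}_{\bir}}
\newcommand{\llbr}{[\negthinspace[}
\newcommand{\rrbr}{]\negthinspace]}
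\newcommand{\llpar}{(\negthinspace(}
\newcommand{\rrpar}{)\negthinspace)}

\begin{document}
\title[Specialization of finite groups]{The motivic volume, and specialization of finite groups of birational transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that groups of birational transformations of prime power order specialize in smooth and proper families of characteristic zero. The special fiber may be ruled, so that the usual specialization homomorphism is not available. If the special fiber is not birational to a product with the projective plane, then all finite groups specialize. As an application, the Cremona groups of any given rank over $k$ and over $k\llpar t\rrpar$ have the same subgroups of prime power order, for every field $k$ of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}
Kontsevich and Tschinkel \cite{KT}, building on work of Nicaise and Shinder \cite{NiSh}, proved that birational types specialize in smooth and proper families of characteristic zero. Nicaise and Ottem \cite{NO} derived the invariants of both papers from a single motivic volume on a graded Grothendieck ring. Since the birational type of the generic fiber determines that of the special fiber, one may ask what happens to its symmetries.

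Let $\cX$ be a smooth and proper scheme with geometrically connected fibers over a discrete valuation ring $R$, with fraction field $K$ and residue field $k$. If $\cX_k$ is not ruled, the argument of Matsusaka and Mumford \cite{MM} shows that every birational transformation of $\cX_K$ fixes the valuation defined by $\cX_k$. This gives a homomorphism $\Bir(\cX_K)\to\Bir(\cX_k)$, which is injective on finite subgroups of order invertible in $k$. Chen, Ji and Stapleton \cite{CJS} used it to exclude birational transformations of finite order on certain Fano hypersurfaces.

If $\cX_k$ is ruled, the valuation can move. A finite group may then act biregularly on a model of $\cX_K$ with bad reduction, and there is no evident reason why it should act on $\cX_k$. We prove the following.

\begin{theorem*}
Assume that $k$ has characteristic zero, and let $G$ be a finite subgroup of $\Bir(\cX_K)$. Then $G$ is isomorphic to a subgroup of $\Bir(\cX_k)$ in each of the following cases:
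\begin{enumerate}
\item the order of $G$ is a prime power;
\item $\cX_k$ is not birational to a product $W\times_k\PP^2_k$.
\end{enumerate}
\end{theorem*}

The field $k$ need not be algebraically closed, and the theorem has content even for constant families.

The proof uses the dual complex of a $G$-equivariant model, with each face labeled by the birational type that it contributes to the motivic volume. It suffices to find a $G$-stable face labeled by $\cX_k$. In case (1) such a face exists because the signed number of faces with this label is one. In case (2) we show that these faces contain a canonical finite tree.

The closest earlier construction is the equivariant Burnside volume of Kresch and Tschinkel \cite{KrT}, which shows that equivariant birational equivalence specializes when actions on the smooth models are given. Here no action on $\cX$ is given, and the problem is to produce one on $\cX_k$. The blow-up calculation in Lemma \ref{lemm:blowup} is the one that underlies the invariance of the volume in \cite{KT,NiSh}; we record the incidence relations as well as the alternating sum.

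These results are a modest complement to the specialization theorem. They fall short of what we regard as the main open problem in the subject, the specialization of birational types in positive and mixed characteristic, which we do not solve. We also do not know whether the Main Theorem holds for all finite groups without assumption (2).

\smallskip
Section \ref{sec:dual} introduces the labeled dual complex and describes its behavior under blow-ups. The Main Theorem is proved in Section \ref{sec:groups}, together with a version of case (1) for arbitrary degenerations (Theorem \ref{theo:general}). Section \ref{sec:appl} contains applications to families and to Cremona groups.

\subsection*{Terminology}
A variety over a field $F$ is a geometrically integral separated $F$-scheme of finite type. For an integral $F$-scheme $X$ of finite type, $\Bir(X)$ is the group of its birational transformations over $F$, and $\Cr_n(F)=\Bir(\PP^n_F)$. We call $X$ \emph{doubly ruled} if it is birational to $W\times_F\PP^2_F$ for some $W$. Two reduced $F$-schemes of finite type are birational if they have isomorphic dense open subschemes. As in \cite{NO}, we write $\Z[\Bir_F]$ for the free abelian group on the birational types of integral $F$-schemes of finite type. For a reduced scheme $Y$, the element $\{Y\}_{\bir}$ is the sum of the types of its irreducible components.

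\section{The labeled dual complex}\label{sec:dual}
In this section $k$ is a field of characteristic zero, $R=k\llbr t\rrbr$ and $K=k\llpar t\rrpar$.

\subsection{Reminders on models}
Let $X$ be a $K$-variety. By an \emph{snc-model} of $X$ we mean a regular, integral, proper and flat $R$-scheme $\cY$, together with a birational map $\cY_K\dashrightarrow X$, such that the support of $\cY_k$ is a strict normal crossings divisor. Note that the generic fiber is allowed to change birationally. A blow-up of $\cY$ is \emph{admissible} if its center is connected, regular, of codimension at least two, and has normal crossings with the support of $\cY_k$. The result of an admissible blow-up is again an snc-model.

We use resolution of singularities and weak factorization in the following form.

\begin{theorem}[Temkin, Abramovich--Temkin]\label{theo:input}\
\begin{enumerate}
\item Let $\cY$ be an integral, projective and flat $R$-scheme with an action of a finite group $G$ over $R$. There is a $G$-equivariant projective birational morphism $\cY'\to\cY$ such that $\cY'$ is regular and the support of $\cY'_k$ has strict normal crossings.
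\item Any two snc-models of $X$ are connected by a finite sequence of admissible blow-ups of snc-models and their inverses.
\end{enumerate}
\end{theorem}

Part (1) follows from the functorial desingularization and principalization of \cite{Te12,Te18}. Part (2) is the weak factorization theorem of \cite{AT}, applied to a projective snc-model that dominates the two given ones.

\subsection{Faces and their labels}\label{ss:labels}
Let $\cY$ be an snc-model, with $\cY_k=\sum_i N_iE_i$. A \emph{face} of $\cY$ is a generic point $\eta$ of the intersection of a non-empty set of components $E_i$. Its \emph{dimension} is $c(\eta)=\dim\cO_{\cY,\eta}-1$. Faces of dimension $0$ and $1$ are called vertices and edges. An edge lies on exactly two components, whose generic points are its \emph{endpoints}. We denote the set of faces by $\Delta(\cY)$.

For any point $\xi$ of $\cY_k$, let
$$\gr_\xi=\bigoplus_{i\geq 0}\fm_\xi^i/\fm_\xi^{i+1}$$
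be the graded ring of $\cO_{\cY,\xi}$, and let $\bar t\in\gr_\xi$ be the initial form of $t$. We set
$$M_\xi=\Spec\big(\gr_\xi/(\bar t-1)\big).$$
This is a reduced scheme of finite type over the finitely generated extension $\kappa(\xi)$ of $k$, so it has a birational type over $k$. When $\xi$ is a face, we call this type its \emph{label}.

Explicitly, at a face $\eta$ of dimension $c$ we can write $t=ux_0^{N_0}\cdots x_c^{N_c}$, where $x_0,\ldots,x_c$ are regular parameters and $u$ is a unit. Then $M_\eta$ is the hypersurface
$$\bar u\,x_0^{N_0}\cdots x_c^{N_c}=1$$
in $\Gm^{c+1}$ over $\kappa(\eta)$. Put $m=\gcd(N_0,\ldots,N_c)$. A monomial change of variables gives
\begin{equation}\label{eq:label}
M_\eta\cong\Spec\big(\kappa(\eta)[y]/(\bar u y^m-1)\big)\times_k\Gm^{c}.
\end{equation}
In particular, an integral label of a face of dimension at least two is doubly ruled.

The first factor in \eqref{eq:label} is the generic fiber of the Denef--Loeser cover of the stratum, denoted by $\widetilde E_J^o$ in \cite[\S5.2]{NO}. Let $K_\infty=\bigcup_{e>0}k\llpar t^{1/e}\rrpar$. By \cite[Corollary 3.3.5 and Theorem 5.2.1]{NO}, the birational volume $\Volbir\colon\Z[\Bir_{K_\infty}]\to\Z[\Bir_k]$ satisfies
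\begin{equation}\label{eq:vol}
\Volbir(\{X\times_KK_\infty\}_{\bir})=\sum_{\eta\in\Delta(\cY)}(-1)^{c(\eta)}\{M_\eta\}_{\bir}
\end{equation}
for every snc-model $\cY$ of $X$. If $\cY$ is smooth over $R$, the right hand side is $\{\cY_k\}_{\bir}$.

\subsection{The effect of a blow-up}
Let $\pi\colon\cY'\to\cY$ be an admissible blow-up with center $C$ and exceptional divisor $F$.

If $C$ is not contained in $\cY_k$, then it is transversal to all the strata. Each stratum is replaced by its blow-up along a nowhere dense regular subscheme. The faces, their labels and their incidences do not change.

Now assume that $C\subset\cY_k$. Let $I$ be the non-empty set of indices $i$ with $C\subset E_i$, and let $r\geq0$ be the codimension of $C$ in $\bigcap_{i\in I}E_i$. The faces of $\cY$ outside $C$ correspond to the faces of $\cY'$ outside $F$, with the same labels and incidences.

Let $\Xi$ be the set of generic points of the intersections $C\cap\bigcap_{j\in J}E_j$, where $J$ runs through the sets of indices disjoint from $I$, including the empty set. For $\xi\in\Xi$, we write $J(\xi)$ for the corresponding set $J$. If $r>0$, no face of $\cY$ lies in $C$. If $r=0$, the faces of $\cY$ in $C$ are the points of $\Xi$, and $c(\xi)=|I|+|J(\xi)|-1$.

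\begin{lemma}\label{lemm:blowup}
Every face of $\cY'$ in $F$ lies over a point of $\Xi$. The faces over $\xi\in\Xi$ are indexed by the subsets $I'\subset I$, where $I'=I$ is excluded if $r=0$. The face with index $I'$ has dimension $|I'|+|J(\xi)|$, and its label is the birational type of $M_\xi$.
\end{lemma}
\begin{proof}
The divisor $F$ is the projectivized normal bundle of $C$. The strict transform of $E_i$ meets it in a hyperplane subbundle if $i\in I$, and in the preimage of $C\cap E_i$ otherwise. The hyperplanes indexed by $I$ are independent in each fiber, and the fibers have dimension $|I|+r-1$. This gives the list of faces and their dimensions.

Fix $\xi\in\Xi$ and put $J=J(\xi)$. Choose regular parameters $x_i$ ($i\in I\cup J$) and $y_1,\ldots,y_r$ at $\xi$ such that $x_i$ defines $E_i$, and such that $C$ is defined by the $x_i$ with $i\in I$ together with the $y_a$. Write $t=u\prod x_i^{N_i}$ with $u$ a unit. Then
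$$\gr_\xi=\kappa(\xi)[x,y],\qquad \bar t=\bar u\prod x_i^{N_i}.$$

Let $\eta'$ be the face with index $I'$. The list consisting of the $x_i$ with $i\in I\setminus I'$ and the $y_a$ is non-empty. Choose a member $w$, and let $z$ denote the tuple of quotients of the other members by $w$. The residue field of $\eta'$ is $\kappa(\xi)(z)$. The functions $w$, $x_i/w$ ($i\in I'$) and $x_j$ ($j\in J$) are regular parameters at $\eta'$.

After inverting these parameters, $\gr_{\eta'}$ becomes the localization of $\kappa(\xi)[x^{\pm1},y^{\pm1}]$ at the non-zero polynomials in $z$. The initial form of $t$ is still $\bar u\prod x_i^{N_i}$, because $\pi(\eta')=\xi$. In the new coordinates this monomial has positive degree in $w$. Hence every irreducible factor of $\bar t-1$ involves $w$, and none of them is inverted by the localization. It follows that $M_{\eta'}$ and $M_\xi$ have the same total ring of fractions.
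\end{proof}

\subsection{A canonical tree}
Let $Z$ be a $k$-variety that is not doubly ruled, and let $\Delta_Z(\cY)$ be the set of faces $\eta$ such that $M_\eta$ is birational to $Z$. By \eqref{eq:label}, it consists of vertices and edges.

We divide $\Delta_Z(\cY)$ into \emph{components} by declaring an edge adjacent to those of its endpoints that lie in $\Delta_Z(\cY)$. A component is \emph{closed} if it contains both endpoints of each of its edges. Thus a closed component is a finite connected graph.

\begin{prop}\label{prop:tree}
Let $\cX$ be a smooth and proper $R$-scheme with geometrically connected fibers, and assume that $Z=\cX_k$ is not doubly ruled. For every snc-model $\cY$ of $\cX_K$, the set $\Delta_Z(\cY)$ has exactly one closed component, and this component is a tree.
\end{prop}
\begin{proof}
For $\cY=\cX$, the set $\Delta_Z(\cY)$ is a single vertex. By Theorem \ref{theo:input}(2), it suffices to show that for an admissible blow-up $\cY'\to\cY$ the assertion holds for $\cY$ if and only if it holds for $\cY'$. We may assume that the center $C$ lies in $\cY_k$.

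Suppose first that $r=0$, so that $|I|\geq2$. By Lemma \ref{lemm:blowup}, each face $\xi\in\Xi$ is replaced by faces with the same label. If this label is $Z$, then $c(\xi)\leq1$, which forces $|I|=2$ and $J(\xi)=\emptyset$. In that case $\xi$ is an edge, and it is replaced by a new vertex and two edges joining this vertex to the endpoints of $\xi$. So $\Delta_Z$ is either unchanged or has one edge subdivided. This affects neither the number of closed components nor the property of being a tree.

Suppose next that $r>0$. All the old faces persist. The new faces over $\xi\in\Xi$ have a common label, and one of them has dimension $|I|+|J(\xi)|$. If that label is $Z$, then $I=\{i\}$ and $\xi$ is the generic point of $C$. So $\Delta_Z$ is either unchanged, or gains the vertex of $F$ and one edge joining it to the vertex of $E_i$.

In the latter case there are two possibilities. If the vertex of $E_i$ lies in $\Delta_Z(\cY)$, we have attached a leaf to an existing component, which changes neither its closedness nor the property of being a tree. Otherwise we have created a new component that is not closed. The assertion is therefore equivalent for $\cY$ and $\cY'$.
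\end{proof}

\section{Specialization of finite groups}\label{sec:groups}
\subsection{Actions on labels}
We keep the notation of Section \ref{sec:dual}. Let $X$ be a $K$-variety and let $G$ be a finite subgroup of $\Bir(X)$.

\begin{lemma}\label{lemm:model}
There is an snc-model of $X$ on which $G$ acts biregularly over $R$.
\end{lemma}
\begin{proof}
Choose a finite $G$-stable subset of $K(X)^\times$ that contains $1$ and generates $K(X)$ over $K$. It defines a rational map $X\dashrightarrow\PP^N_K$ that is birational onto its image. This map is equivariant for an action of $G$ on $\PP^N_R$ by permutations of the coordinates. Apply Theorem \ref{theo:input}(1) to the closure of the image in $\PP^N_R$.
\end{proof}

Fix such a model $\cY$. Since $G$ fixes $t$, it acts by $k$-automorphisms on the disjoint union of the schemes $M_\eta$, for $\eta\in\Delta(\cY)$.

\begin{lemma}\label{lemm:faithful}
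Assume that $G$ fixes a face $\eta$ and preserves an irreducible component $M$ of $M_\eta$. Then $G$ acts faithfully on $M$.
\end{lemma}
\begin{proof}
Let $g\in G$ act trivially on $M$. The grading defines an action of $\Gm$ on the affine space $\Spec\gr_\eta$ that commutes with $g$. The prime divisor $M$ is not $\Gm$-stable, because $\bar t$ is homogeneous of positive degree and equals $1$ on $M$. Thus the map $\Gm\times_k M\to\Spec\gr_\eta$ is dominant, and $g$ acts trivially on $\gr_\eta$.

Let $e$ be the order of $g$, let $f\in\cO_{\cY,\eta}$, and put $h=g(f)-f$. If $h\in\fm_\eta^i$, then $g(h)\equiv h$ modulo $\fm_\eta^{i+1}$. Therefore
$$f=g^e(f)\equiv f+eh\pmod{\fm_\eta^{i+1}}.$$
Since $e$ is invertible, $h\in\fm_\eta^{i+1}$. By induction and Krull's intersection theorem, $h=0$. So $g$ acts trivially on $K(X)$, and $g=1$.
\end{proof}

\subsection{Groups of prime power order}
For these groups we do not need a smooth model.

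\begin{theorem}\label{theo:general}
Let $X$ be a $K_\infty$-variety and let $\ell$ be a prime. Let $Z$ be an integral $k$-scheme of finite type whose birational type occurs in $\Volbir(\{X\}_{\bir})$ with a coefficient prime to $\ell$. Then every finite $\ell$-subgroup $G$ of $\Bir(X)$ is isomorphic to a subgroup of $\Bir(Z)$.
\end{theorem}
\begin{proof}
The variety $X$ and the elements of $G$ are defined over $k\llpar t^{1/e}\rrpar$ for some $e$. Renaming the uniformizer, we may assume that they are defined over $K$. Let $\cY$ be a model as in Lemma \ref{lemm:model}.

Let $\Sigma$ be the finite set of pairs $(\eta,M)$, where $\eta$ is a face of $\cY$ and $M$ is an irreducible component of $M_\eta$ birational to $Z$. By \eqref{eq:vol}, the integer
$$\sum_{(\eta,M)\in\Sigma}(-1)^{c(\eta)}$$
is prime to $\ell$. The group $G$ permutes $\Sigma$ and preserves $c(\eta)$. Every orbit with more than one element has cardinality divisible by $\ell$, so $G$ fixes some pair $(\eta,M)$. By Lemma \ref{lemm:faithful}, $G$ acts faithfully on the function field of $M$, which is $k$-isomorphic to $k(Z)$.
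\end{proof}

\subsection{Proof of the Main Theorem}
The group $G$ embeds in the birational automorphism group of the generic fiber after any extension of $K$. We may therefore replace $R$ by its completion, and identify it with $k\llbr t\rrbr$.

In case (1), the volume of $\cX_K\times_KK_\infty$ is $\{\cX_k\}_{\bir}$, so Theorem \ref{theo:general} applies with $Z=\cX_k$.

In case (2), put $Z=\cX_k$ and choose a model $\cY$ of $\cX_K$ as in Lemma \ref{lemm:model}. The group $G$ acts on $\Delta_Z(\cY)$ and preserves its unique closed component, which is a finite tree by Proposition \ref{prop:tree}. The center of this tree is a vertex or an edge, hence a face $\eta$ fixed by $G$. The scheme $M_\eta$ is birational to $Z$, and in particular irreducible. By Lemma \ref{lemm:faithful}, $G$ acts faithfully on it. \qed

\section{Applications}\label{sec:appl}
\subsection{Variation in families}

\begin{corollary}\label{cor:family}
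Let $S$ be a Noetherian $\Q$-scheme and let $\cX\to S$ be smooth and proper, with geometrically connected fibers. Let $G$ be a group of prime power order. Then the set $S_G$ of points $s\in S$ such that $G$ embeds in the birational automorphism group of the geometric fiber over $s$ is a countable union of closed subsets.
\end{corollary}
\begin{proof}
The existence of a faithful birational $G$-action is insensitive to extensions of algebraically closed fields. Indeed, an action over the larger field spreads out over a variety defined over the smaller one, and restricts to a faithful action at a general closed point.

Working locally on $S$ and descending the family, we may thus assume that $S$ is of finite type over $\Q$. Then $S$ is countable, and it suffices to prove that $S_G$ is stable under specialization. Every specialization in $S$ is realized by a morphism from the spectrum of a discrete valuation ring. After a finite extension of its fraction field, and a choice of extension of the valuation, the $G$-action is defined on the generic fiber. The Main Theorem now applies.
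\end{proof}

There are only countably many finite groups. So if $S$ is a complex variety, every subgroup of prime power order in the birational automorphism group of a very general fiber occurs on \emph{every} geometric fiber.

\subsection{Cremona groups}

\begin{corollary}\label{cor:cremona}
Let $k$ be a field of characteristic zero. Let $L$ be either $k\llpar t\rrpar$, or the function field of a $k$-variety $B$ with a smooth rational point. For every $n$, the groups $\Cr_n(L)$ and $\Cr_n(k)$ have the same subgroups of prime power order, up to isomorphism.
\end{corollary}
\begin{proof}
We have $\Cr_n(k)\subset\Cr_n(L)$. Conversely, $L$ embeds over $k$ in an iterated Laurent series field $k\llpar t_1\rrpar\cdots\llpar t_d\rrpar$. Apply the Main Theorem $d$ times to the constant family $\PP^n$.
\end{proof}

When $B(k)$ is Zariski dense, the statement for $k(B)$ follows by evaluating the action at a general rational point. The corollary also applies when the action degenerates at every rational point, as it may when $B$ is a curve of genus at least two over a number field.

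\subsection{Examples}

\begin{example}
Hassett, Pirutka and Tschinkel \cite{HPT} constructed a smooth family of complex fourfolds with some rational fibers, whose very general fiber is not stably rational. By Corollary \ref{cor:family}, every group of prime power order that acts faithfully and birationally on the very general fiber is isomorphic to a subgroup of $\Cr_4(\C)$.
\end{example}

\begin{example}
Theorem \ref{theo:general} gives such conclusions even when no smooth rational fiber is available. Let $n\geq3$, and consider a family of cubic $n$-folds over $\C\llbr t\rrbr$ with regular total space, whose special fiber has one ordinary double point and no other singularity. Blowing up that point gives an snc-model with two vertices and one edge.

Let $q$ be the quadratic form defining the tangent cone. The three labels are the nodal cubic, the affine quadric $q=1$, and the product of $\Gm$ with the projective quadric $q=0$. All three are rational, so the volume is $\{\PP^n_\C\}_{\bir}$.

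By Corollary \ref{cor:family}, every subgroup of prime power order in the birational automorphism group of a very general complex cubic $n$-fold occurs on the geometric generic fiber of this family. By Theorem \ref{theo:general}, it is isomorphic to a subgroup of $\Cr_n(\C)$.
\end{example}

\end{document}
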